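\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\widehat J}
\newcommand{\uzero}{\widehat{u_0}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Fujita blow up for nonlocal diffusion: a one-step proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Alfaro's theorem that the Fujita exponent of
$\partial_t u=J*u-u+u^{1+p}$ in $\R^N$ is $\beta/N$ when
$1-\J(\xi)\sim A|\xi|^\beta$ near the origin. Let $v$ solve the linear equation
with the same initial data. By Young's inequality, the nonnegative quantity
$\int v^{1+p}u^{-p}$ decreases at rate at least $p\int v^{1+p}$. This rate is not
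integrable in time when $p\leq\beta/N$, so $u$ cannot be global. The critical
exponent needs no separate argument.
\end{abstract}

\section{Introduction}\label{s:intro}

This note is concerned with nonnegative solutions of
\begin{equation}\label{eq}
\partial_t u=J*u-u+u^{1+p}\quad\text{in }(0,\infty)\times\R^N,
\qquad u(0,\cdot)=u_0,
\end{equation}
where $N\geq1$, $p>0$ and $J$ is a probability density. The \emph{Fujita exponent}
$p_F$ is the threshold below which every nontrivial solution blows up, and above
which small solutions are global. Alfaro \cite{Alf} proved that $p_F=\beta/N$,
where $\beta$ is the order to which $1-\J$ vanishes at the origin, and that
$p=p_F$ belongs to the blow up range. Our aim is a simpler proof of this theorem.

\medskip

For $\partial_tu=\Delta u+u^{1+p}$, the value $p_F=2/N$ was found by Fujita
\cite{Fuj}. Blow up at $p=p_F$ came later \cite{Hay,KST,Wei}, and the fractional
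Laplacian was treated by Sugitani \cite{Sug}. For \eqref{eq}, compactly supported
kernels were handled by Garc\'ia-Meli\'an and Quir\'os \cite{GQ} before the general
result of \cite{Alf}. Biler \cite{Bil} then shortened the proof for $p<p_F$. See
also \cite{Kho} for weighted estimates under moment conditions on $J$, and
\cite{CFL} for an abstract semigroup approach.

The difficult case is $p=p_F$. The most economical argument we know is
Weissler's \cite{Wei}, whose scheme is also used in the recent work \cite{MP}.
Write $S(t)$ for the linear semigroup and $v(t)=S(t)u_0$, and suppose that $u$ is
global. There are three steps.
\begin{enumerate}[(a)]
\item Jensen's inequality yields $\|S(t)u_0\|_\infty\leq(pt)^{-1/p}$. Together
with a lower bound on the linear flow, this rules out $p<p_F$.
\item If $p=p_F$, one restarts the solution at every time $s$ and applies (a) to
$u(s)$. Since the constant in the lower bound is proportional to the mass,
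$\sup_s\int u(s)$ is finite.
\item One shows that $\int v^{1+p}\geq c/t$ for large $t$. The mass of $u$ then
grows at least like $\ln t$, contrary to (b).
\end{enumerate}
The proof in \cite{Alf} goes through versions of (a) and (b), and then uses a
two-parameter family of cut-off functions in the manner of \cite{MiPo}.

\medskip

We keep only the linear estimate in (c). Everything else is replaced by the
inequality
\begin{equation}\label{idea}
\frac{d}{dt}\int_{\R^N}\frac{v^{1+p}}{u^p}\,dx\leq-p\int_{\R^N}v^{1+p}\,dx ,
\end{equation}
whose right hand side does not involve $u$. The reason for \eqref{idea} is that
the reaction lowers $u^{-p}$ at the constant rate $p$, while the diffusion cannot
increase the integral of a convex, $1$-homogeneous function of $(u,v)$. The
integral on the left starts from $\int u_0$ and stays nonnegative, so $u$ can be
global only if $\int_0^\infty\!\int v^{1+p}$ is finite. This fails for all
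$p\leq p_F$ at once. We need no restarting, no bound on the mass of $u$, no
cut-off and no pointwise lower bound on the linear flow.

The ingredients of \eqref{idea} have a history. The function $v^{1+p}u^{-p}$ is
essentially the one that Brezis and Cabr\'e \cite{BC} used to obtain necessary
conditions for the solvability of semilinear elliptic problems, and
Lemma~\ref{lem:key} below is an integrated, nonlocal, parabolic version of their
inequality. Related necessary conditions appear in \cite{BP,KV,GV} and, for the
heat equation, in \cite{DP}. The effect of the diffusion is the usual monotonicity
of relative entropies \cite{Csi,MMP}. Integral criteria for Fujita blow up on
graphs are obtained by flow decomposition in \cite{GHHS}. Our contribution is the
observation that \eqref{idea} settles the whole range $0<p\leq p_F$ in one step;
we are not aware of an earlier proof along these lines. For $p>p_F$ we use standard
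comparison arguments, which we give in full.

\section{Assumptions and results}\label{s:results}

The hypothesis on the kernel is that of \cite{Alf}. We use the convention
$\widehat f(\xi)=\int_{\R^N}e^{-ix\cdot\xi}f(x)\,dx$ and write $\|\cdot\|_q$ for
the norm of $L^q(\R^N)$.

\begin{assumption}[Dispersal kernel]\label{ass:J}
The function $J\geq0$ is bounded and radial, $\int_{\R^N}J=1$, and there are
$A>0$ and $\beta\in(0,2]$ such that
\begin{equation}\label{expansion}
\J(\xi)=1-A|\xi|^\beta+o(|\xi|^\beta)\quad\text{as }\xi\to0 .
\end{equation}
\end{assumption}

A finite second moment gives $\beta=2$, and a tail $J(x)\sim C|x|^{-N-s}$ with
$0<s<2$ gives $\beta=s$.

Let $X:=L^1(\R^N)\cap L^\infty(\R^N)$. For nonnegative $u_0\in X$, problem
\eqref{eq} has a unique maximal solution $u\in C^1([0,T);X)$, see
Section~\ref{s:basic}. It is \emph{global} if $T=\infty$. It \emph{blows up in
finite time} if $T<\infty$, and then $\|u(t)\|_\infty\to\infty$ as
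$t\to T$.\footnote{Divergence of the $L^1$ norm at $T$ is also listed among the
background facts in \cite{Alf}. We neither use nor claim it. What the blow up
proofs establish, there as here, is that $T<\infty$.}

The following two statements contain Theorems 2.3 and 2.4 of \cite{Alf}, which
together form its main result.

\begin{theo}[Systematic blow up]\label{th:systematic}
Under Assumption~\ref{ass:J}, let $0<p\leq\beta/N$. For every nonnegative
$u_0\in X$ with $\|u_0\|_1>0$, the solution of \eqref{eq} blows up in finite time.
\end{theo}

\begin{theo}[Blow up vs extinction]\label{th:vs}
Under Assumption~\ref{ass:J}, let $p>\beta/N$.
\begin{enumerate}[(i)]
\item There are $\delta>0$ and $C>0$ such that, if $u_0\in X$ is nonnegative and
$\|u_0\|_1+\|\uzero\|_1<\delta$, then the solution of \eqref{eq} is global and
\[
\|u(t)\|_\infty\leq C(1+t)^{-N/\beta}\quad\text{for all }t\geq0 .
\]
\item Let $c_N\in(0,\frac12]$ be the proportion of the unit sphere of $\R^N$
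occupied by the cap $\{\omega_1\geq\frac12\}$. If $\lambda>0$ and $R>0$ satisfy
\begin{equation}\label{large}
\lambda^p>1-c_N\int_{|y|\leq R}J(y)\,dy ,
\end{equation}
then the solution of \eqref{eq} with $u_0=\lambda\mathbf 1_{\{|x|\leq R\}}$ blows
up in finite time.
\end{enumerate}
\end{theo}

The hypotheses are slightly weaker than in \cite{Alf}, in two respects. First,
Theorem~\ref{th:systematic} does not require $u_0$ to be bounded below on a ball.
Second, \eqref{large} is stated in \cite{Alf} with a constant $C_N\leq c_N$.
Indeed $C_1=c_1=\frac12$, and for $N\geq2$ the constant $C_N$ is the proportion of
the sphere on which all $N-1$ polar angles satisfy $\cos\theta_i>2^{-1/(N-1)}$.
On that set $\omega_1=\prod_i\cos\theta_i>\frac12$. We do not revisit the
application to the hair trigger effect given in \cite{Alf}.

\medskip

Section~\ref{s:basic} collects the elementary theory of \eqref{eq}.
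Theorem~\ref{th:systematic} is proved in Section~\ref{s:blowup}, and
Theorem~\ref{th:vs} in Section~\ref{s:vs}.

\section{Notation and basic facts}\label{s:basic}

The operator $f\mapsto J*f-f$ is bounded on $X$. Its exponential
$S(t)f=e^{-t}\sum_{k\geq0}\frac{t^k}{k!}(J*)^kf$ preserves positivity and
integrals, and is a contraction in $L^\infty$. Throughout, $v$ denotes the
solution of the linear problem:
\begin{equation}\label{linear}
v(t):=S(t)u_0,\qquad \partial_tv=J*v-v,\qquad
\widehat v(t,\xi)=e^{t(\J(\xi)-1)}\,\uzero(\xi).
\end{equation}

Since $f\mapsto|f|^{1+p}$ is Lipschitz on bounded subsets of $X$, the
Cauchy--Lipschitz theorem provides the maximal solution $u\in C^1([0,T);X)$, and
$\|u(t)\|_X\to\infty$ if $T<\infty$. Duhamel's formula
$u(t)=v(t)+\int_0^tS(t-s)|u(s)|^{1+p}ds$ shows that
\begin{equation}\label{order}
0\leq v\leq u .
\end{equation}
If $T<\infty$, then $\|u(t)\|_\infty$ is unbounded, because
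$\frac{d}{dt}\|u\|_1\leq\|u\|_\infty^p\|u\|_1$. The inequality
$\|u(t)\|_\infty\leq\|u(s)\|_\infty+\int_s^t\|u\|_\infty^{1+p}$ then forces
$\|u(s)\|_\infty\geq(p(T-s))^{-1/p}$ for all $s<T$.

For functions in $C^1([0,T);X)$ we choose representatives that are locally
absolutely continuous in $t$ for almost every $x$, so the chain rule applies
pointwise almost everywhere.

Section~\ref{s:vs} uses the comparison principle: if
$\underline u,\overline u\in C^1([0,\tau];X)$ are a nonnegative subsolution and
supersolution with $\underline u(0)\leq\overline u(0)$, then
$\underline u\leq\overline u$. To see this, note that
$h=(\underline u-\overline u)_+$ satisfies $\partial_th\leq J*h-h+Ch$ for some
constant $C$, and apply Gronwall's lemma to $\int h$.

\section{Systematic blow up}\label{s:blowup}

We estimate $\int v^{1+p}$ from above, using the existence of $u$, and from below,
using \eqref{expansion}.

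\subsection{Two estimates on the linear solution}

\begin{lem}[Estimate from above]\label{lem:key}
Let $p>0$, let $u_0\in X$ be nonnegative, and let $T\in(0,\infty]$ be the maximal
existence time of $u$. Then
\begin{equation}\label{key}
p\int_0^T\!\!\int_{\R^N}v^{1+p}\,dx\,dt\leq\int_{\R^N}u_0\,dx .
\end{equation}
\end{lem}

\begin{proof}
To avoid dividing by zero, fix $\ep>0$ and set
\[
U:=u+\ep,\qquad r:=\frac vU\in[0,1],\qquad w:=\frac{v^{1+p}}{U^p}=r^pv .
\]
Note that $\partial_tU=J*U-U+u^{1+p}$. At a fixed time, Young's inequality gives
\[
(1+p)\,r(x)^p\,r(y)-p\,r(x)^{1+p}\leq r(y)^{1+p}.
\]
Multiplying by $J(x-y)U(y)$ and integrating in $y$, we get
\[
(1+p)\,r^p\,J*v-p\,r^{1+p}\,J*U\leq J*w .
\]
Since also $(1+p)\,r^pv-p\,r^{1+p}U=w$, it follows that
\[
\partial_tw=(1+p)\,r^p\,\partial_tv-p\,r^{1+p}\,\partial_tU
\leq J*w-w-p\,(ru)^{1+p}.
\]
For $\tau<T$, every term is integrable over $(0,\tau)\times\R^N$, because
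$0\leq r\leq1$ and $0\leq w\leq v$. As $\int(J*w-w)\,dx=0$, we obtain
\[
p\int_0^\tau\!\!\int_{\R^N}(ru)^{1+p}\,dx\,dt
\leq\int_{\R^N}w(0,x)\,dx\leq\int_{\R^N}u_0\,dx .
\]
By \eqref{order}, $ru=vu/(u+\ep)$ increases to $v$ as $\ep\downarrow0$. Monotone
convergence, as $\ep\to0$ and then $\tau\to T$, gives \eqref{key}.
\end{proof}

The second estimate concerns only the linear equation. It is a weak form of the
asymptotics of Chasseigne, Chaves and Rossi \cite{CCR}, and has a direct proof.

\begin{lem}[Estimate from below]\label{lem:below}
Let $p>0$ and let $u_0\in X$ be nonnegative with $\|u_0\|_1>0$. There are $c>0$
and $t_0>0$ such that
\[
\int_{\R^N}v^{1+p}(t,x)\,dx\geq c\,t^{-Np/\beta}\quad\text{for all }t\geq t_0 .
\]
\end{lem}

\begin{proof}
Let $\gamma$ be the standard Gaussian density on $\R^N$, so that
$e^{-|x|^2/2}=\int e^{-ix\cdot\xi}\gamma(\xi)\,d\xi$, and let $\rho:=t^{1/\beta}$.
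By Fubini's theorem and \eqref{linear},
\[
M(t):=\int_{\R^N}v(t,x)\,e^{-|x|^2/(2\rho^2)}\,dx
=\int_{\R^N}e^{t(\J(\xi/\rho)-1)}\,\uzero(\xi/\rho)\,\gamma(\xi)\,d\xi .
\]
The last integrand is bounded in modulus by $\|u_0\|_1\gamma(\xi)$. Hence
\eqref{expansion} and dominated convergence give
\[
\lim_{t\to\infty}M(t)=\|u_0\|_1\int_{\R^N}e^{-A|\xi|^\beta}\gamma(\xi)\,d\xi>0 .
\]
On the other hand, by H\"older's inequality,
\[
M(t)^{1+p}\leq\Big(\int_{\R^N}e^{-|x|^2/(2\rho^2)}dx\Big)^p\int_{\R^N}v^{1+p}\,dx
=(2\pi)^{Np/2}\rho^{Np}\int_{\R^N}v^{1+p}\,dx .
\]
Since $\rho^{Np}=t^{Np/\beta}$, the lemma follows.
\end{proof}

\subsection{Proof of the blow up}

\begin{proof}[Proof of Theorem~\ref{th:systematic}]
If $T=\infty$, the two lemmas give
$p\,c\int_{t_0}^\infty t^{-Np/\beta}\,dt\leq\|u_0\|_1$. This is impossible when
$Np/\beta\leq1$.
\end{proof}

\begin{rem}[Blow up time]
Let $T_\sigma$ be the existence time for the data $\sigma u_0$, with
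$0<\sigma\leq1$. By linearity of $v$, \eqref{key} reads
$p\,\sigma^p\int_0^{T_\sigma}\!\int v^{1+p}\leq\|u_0\|_1$. Lemma~\ref{lem:below}
therefore gives, with $C$ independent of $\sigma$,
\[
T_\sigma\leq C\sigma^{-p\beta/(\beta-Np)}\ \text{ if }p<\beta/N,
\qquad
\ln T_\sigma\leq C\sigma^{-p}\ \text{ if }p=\beta/N .
\]
For $\beta=2$ these are the orders found by Lee and Ni \cite{LN} for the heat
equation.
\end{rem}

\section{Blow up vs extinction}\label{s:vs}

Both parts of Theorem~\ref{th:vs} follow by comparison with a function of time
multiplied by a known profile.

\subsection{Small data: extinction}

The supersolution below goes back to Weissler \cite{Wei} and is the one used in
\cite{GQ,Alf}. The decay estimate for $v$ is from \cite{CCR}.

\begin{proof}[Proof of Theorem~\ref{th:vs} (i)]
The function $1-\J(\xi)=\int(1-\cos x\cdot\xi)J(x)\,dx$ is continuous, positive
for $\xi\neq0$, and tends to $1$ at infinity. With \eqref{expansion}, this gives
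$b>0$ such that
\begin{equation}\label{symbol}
1-\J(\xi)\geq b\min(|\xi|^\beta,1)\quad\text{for all }\xi\in\R^N .
\end{equation}
If $\|u_0\|_1+\|\uzero\|_1<\delta$, Fourier inversion in \eqref{linear} yields
\[
\|v(t)\|_\infty\leq\|u_0\|_1\int_{|\xi|\leq1}e^{-bt|\xi|^\beta}d\xi
+e^{-bt}\|\uzero\|_1\leq C_0\,\delta\,(1+t)^{-N/\beta},
\]
where $C_0$ depends only on $N$ and $J$. Since $Np/\beta>1$, we can fix $\delta$
so small that $p\,(C_0\delta)^p\int_0^\infty(1+t)^{-Np/\beta}dt\leq\frac12$. Then
\[
g(t):=\Big(1-p\int_0^t\|v(s)\|_\infty^p\,ds\Big)^{-1/p}
\]
is defined for all $t\geq0$, and satisfies $g(0)=1$, $g\leq2^{1/p}$ and
$g'=\|v\|_\infty^p\,g^{1+p}$. Thus $g'v\geq(gv)^{1+p}$, which says that $gv$ is a
supersolution of \eqref{eq}. By comparison, $u\leq2^{1/p}v$ on $[0,T)$. So $u$ is
bounded in $X$, hence global, and
$\|u(t)\|_\infty\leq2^{1/p}C_0\delta\,(1+t)^{-N/\beta}$.
\end{proof}

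\subsection{Large data: blow up}

The geometric observation in the next proof is taken from \cite{Alf}.

\begin{proof}[Proof of Theorem~\ref{th:vs} (ii)]
Let $B:=\{|x|\leq R\}$ and $a:=c_N\int_BJ$. If $x,y\in B$ and
$x\cdot y\geq\frac12|x||y|$, then
\[
|x-y|^2\leq|x|^2-|x||y|+|y|^2\leq\max(|x|,|y|)^2\leq R^2 .
\]
Since $J$ is radial, for each $x\in B$ these points $y$ carry at least the
fraction $c_N$ of $\int_BJ$. Hence $J*\mathbf 1_B\geq a\mathbf 1_B$. It follows
that $z(t)\mathbf 1_B$ is a subsolution of \eqref{eq}, where
\[
z'=z^{1+p}-(1-a)z,\qquad z(0)=\lambda .
\]
By \eqref{large}, $\kappa:=1-(1-a)\lambda^{-p}$ is positive. So $z$ increases,
satisfies $z'\geq\kappa z^{1+p}$, and blows up in finite time. By comparison, $u$
is not global.
\end{proof}

\begin{rem}[Borderline tails]
Tails $J(x)\sim C|x|^{-N-2}$ lead to the expansion
$1-\J(\xi)\sim A|\xi|^2\ln(1/|\xi|)$ as $\xi\to0$, in place of \eqref{expansion}.
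It was suggested in \cite[Remark 2.2]{Alf} that $p_F=2/N$ in this case, and the
proofs above confirm it. In Lemma~\ref{lem:below}, take $\rho=(t\ln t)^{1/2}$.
Then $t(\J(\xi/\rho)-1)\to-A|\xi|^2/2$, so
$\int v^{1+p}\geq c\,(t\ln t)^{-Np/2}$ for large $t$. This is not integrable at
infinity when $p\leq2/N$, and Lemma~\ref{lem:key}, which does not use
\eqref{expansion}, gives blow up, the critical exponent included. For $p>2/N$,
\eqref{symbol} holds with $\beta=2$, and the proof of Theorem~\ref{th:vs} is
unchanged.
\end{rem}

\end{document}
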